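\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\divdim}{\operatorname{divdim}}
\newcommand{\Orth}{\operatorname{\sf Orth}}
\newcommand{\ev}{\operatorname{ev}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact rates of higher divergence in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the higher divergence of every right-angled Artin group. In dimension $k$ it is $r^{k+1+j}$, where the \emph{defect} $j\in\{0,\dots,k+1\}$ is obtained from the defining graph by a finite computation, and every value occurs. The defect also identifies the Bestvina-Brady groups whose $k$-th order Dehn function has the largest possible growth $l^{(2k+2)/k}$; all others obey the bound $l^{(2k+1)/k}$. For $k\ge2$ we find Bestvina-Brady groups whose filling exponent is not a multiple of $1/k$. We also find one of type $F$ that has quadratic Dehn function and is not CAT(0).
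\end{abstract}

\maketitle

\section{Introduction}

A right-angled Artin group (RAAG) $A_L$ acts on a CAT(0) cube complex, so its cycles can be filled as cheaply as in Euclidean space. This fails once the filling is confined to part of the complex. Keeping it outside a large ball leads to the \emph{higher divergence functions}. Keeping it at height zero leads to the \emph{higher Dehn functions} of the Bestvina-Brady group $H_L$. Abrams, Brady, Dani, Duchin, and Young \cite{ABDDY} proved
$$r^{k+1}\preceq\Div^k(A_L)\preceq r^{2k+2},\qquad \delta^k_{H_L}(l)\preceq l^{(2k+2)/k},$$
and gave examples attaining each bound. They left open which rates of divergence lie in between when $k\ge1$.

Both problems are solved in the lowest dimension. The divergence of geodesics in a one-ended RAAG is linear for joins and quadratic otherwise \cite{BC,ABDDY}. Chang, Garc\'ia-Mej\'ia, and Migliorini \cite{CGMM}, following Dison's quartic bound \cite{Dison}, showed that the ordinary Dehn function of a finitely presented $H_L$ is a polynomial of degree $1$, $2$, $3$, or $4$, determined by the maximal joins in $L$. In higher dimensions, Behrstock and Dru\c{t}u \cite{BD} built CAT(0) groups with divergence of arbitrarily large degree. For RAAGs, we know of no improvement on the bounds above.

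In this paper we attach to a flag complex $K$ an integer $j_k(K)$ between $0$ and $k+1$, its \emph{defect} (\S\ref{sec:background}). It measures how far the filling of an iterated suspension in $K$ must stray from the suspension points. Our main result, Theorem~\ref{thm:div}, is that
$$\Div^k(A_L)\asymp r^{\,k+1+j_k(S(L))}$$
for every RAAG and every $k\ge1$ for which the left side is defined. Here $S(L)$ is the link of a vertex in the cube complex. Each degree from $k+1$ to $2k+2$ occurs. In \S\ref{sec:refined} we reduce the Euclidean case to the vanishing of explicit homology groups.

For Bestvina-Brady groups we prove in \S\ref{sec:BB} that
$$\delta^k_{H_L}(l)\succeq l^{(k+1+j_k(L))/k},$$
with equality when $j_k(L)\ge k$. We also show that no rate lies strictly between $l^{(2k+1)/k}$ and $l^{(2k+2)/k}$. The results for $k=1$ and for divergence suggest that the exponent should always be a multiple of $1/k$. This is false for every $k\ge2$: the rate $l^{(k+3)/(k+1)}$ occurs. We do not determine $\delta^k_{H_L}$ for all $L$ with $j_k(L)<k$. Our examples do answer \cite[Question~2]{CGMM}, by the route suggested there.

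Several ideas are borrowed. Pushing along standard rays and the orthoplex examples come from \cite{ABDDY}. Keeping track of the join in which a subword lies is inspired by the coloured words of \cite{CGMM}. Our rounding lemma is a cubical version of the multiscale approximations in \cite{Young,LY}, and the grouping of hyperplanes in \S\ref{sec:div} is the familiar median hull of a finite set. Random choices in filling problems go back to \cite{FF}; see \cite{Weis} for their use in pushing through cube complexes. Here they also give the lower bounds.

\section{Dehn functions and divergence functions}

Throughout, $k\ge1$ and $L$ is a finite flag complex whose vertices generate $A=A_L$. Let $X$ be the universal cover of the Salvetti complex, with the $\ell^1$ metric and basepoint $e$, and let $n=\dim X$. Write $|v|$ for word length. The flag complex $S(L)$ has two vertices $s^+,s^-$ for each generator $s$, and two of its vertices are adjacent when their generators are adjacent in $L$. The height function $h$ sends each generator to $1$, and $H_L=\ker h$.

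Chains have integer coefficients, and $\|b\|$ is the sum of the absolute values of the coefficients. As in \cite{ABDDY}, filling functions are homological. Thus $\delta^k(l)$ is the mass needed to fill $k$-cycles of mass at most $l$. We write $f\preceq g$ if $f(x)\le Cg(Cx+C)+Cx+C$ for some $C$, and $f\asymp g$ if also $g\preceq f$.

A chain is \emph{$r$-avoidant} if it misses the open $r$-ball about $e$. Let $\ddiv^k_{\rho,\alpha}(r)$ be the mass needed to fill $r$-avoidant Lipschitz $k$-cycles of mass at most $\alpha r^k$ by $\rho r$-avoidant chains. The statement $\Div^k(A)\asymp r^d$ means that $\ddiv^k_{\rho,\alpha}(r)\asymp r^d$ for each small $\rho$ and each large $\alpha$. This quasi-isometry invariant is defined for $k\le\divdim(A)$, which holds exactly when $S(L)$ is $k$-acyclic \cite[\S\S2--3]{ABDDY}. Implied constants below may depend on $L,k,\rho,\alpha$.

We use three standard facts.
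\begin{enumerate}
\item By the Federer-Fleming theorem \cite{FF}, Lipschitz cycles and fillings can be replaced by cubical ones. This changes mass by at most a constant factor and moves supports by at most $n$.
\item By coning, a cubical cycle $z$ in a convex subcomplex of diameter $d$ has a cubical filling there of mass $O(d\|z\|)$.
\item If $L$ is $k$-connected, then so are $h^{-1}(0)$ and the \emph{slab}, the subcomplex spanned by the vertices with $|h|\le n$ \cite{BB}. The group $H_L$ acts freely and cocompactly on both, so either one computes $\delta^k_{H_L}$. If $L$ is contractible, so is $h^{-1}(0)$, and $H_L$ is of type $F$.
\end{enumerate}

\section{Tools for right-angled Artin groups}\label{sec:background}

\subsection{Frames and their defect}
Let $K$ be a finite flag complex. We use augmented chains $\tilde C_*(K)$, so the empty simplex is a $(-1)$-cycle, and $*$ denotes the join of chains. Two sets of vertices are \emph{orthogonal} if they are disjoint and each vertex of one is adjacent to each vertex of the other. Let $\Lambda^\perp$ be the full subcomplex on the vertices adjacent to all of $\Lambda$. Call $\Lambda$ \emph{irreducible} if it has at least two vertices and is not a union of two nonempty orthogonal sets. Let $U(\Lambda)$ be the group of $0$-chains on $\Lambda$ with coefficient sum zero, and let $\ev_s(\xi)$ be the coefficient of $s$ in $\xi$.

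\begin{definition}[Defect]
A \emph{$k$-frame} $(\Lambda_1,\dots,\Lambda_m;c)$ consists of $m\le k+1$ pairwise orthogonal irreducible sets, where $m=0$ is allowed, and a reduced $(k-m)$-cycle $c$ in $(\bigcup\Lambda_i)^\perp$. A \emph{filling} of the frame is a multilinear map
$$\beta:U(\Lambda_1)\times\dots\times U(\Lambda_m)\to C_{k+1}(K),\qquad \partial\beta(\xi_1,\dots,\xi_m)=\xi_1*\dots*\xi_m*c.$$
It has \emph{defect at most $j$} if, for all arguments, each simplex occurring in $\beta(\xi_1,\dots,\xi_m)$ meets the supports of at least $m-j$ of the $\xi_i$. When $\tilde H_k(K)=0$, let $j_k(K)$ be the least $j\ge0$ such that every $k$-frame has a filling of defect at most $j$.
\end{definition}

If $\tilde H_k(K)=0$, every frame has a filling, and its defect is at most $m$. So $j_k(K)\le k+1$. The cycles $c$ admitting a filling of defect at most $j$ form a group. Hence $j_k(K)$ is found by solving finitely many systems of linear equations over $\Z$.

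\begin{lemma}[Expansion]\label{lem:expand}
Let $\beta$ have defect at most $j$. The coefficient of a simplex $\sigma$ in $\beta$ is an integer combination of products $\lambda_1(\xi_1)\cdots\lambda_m(\xi_m)$ of linear forms. In each product, at least $m-j$ of the $\lambda_i$ have the form $\ev_s$ with $s\in\sigma\cap\Lambda_i$.
\end{lemma}

\begin{proof}
Extend a basis of $U(\Lambda_i\setminus\sigma)$ to a basis of $U(\Lambda_i)$. The forms dual to the added vectors are integer combinations of the $\ev_s$ with $s\in\sigma\cap\Lambda_i$. The coefficient of $\sigma$ vanishes when more than $j$ arguments are supported off $\sigma$. Now expand it in the dual bases. (Irreducibility is not needed here.)
\end{proof}

\begin{lemma}[Discarding standard lines]\label{lem:discard}
In computing $j_k(S(L))$ one may ignore the frames in which some $\Lambda_i$ is $\{s^+,s^-\}$. In the remaining frames, the images of the $\Lambda_i$ in $L$ are irreducible and pairwise orthogonal.
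\end{lemma}

\begin{proof}
Say $\Lambda_m=\{s^+,s^-\}$, and let $\beta'$ fill $(\Lambda_1,\dots,\Lambda_{m-1};(s^+-s^-)*c)$ with defect at most $j$. Let $\phi$ be the simplicial map that sends $s^-$ to $s^+$ and fixes the other vertices. Then $\phi\beta'$ takes values in cycles, so
$$\beta(\xi_1,\dots,\xi_{m-1},s^+-s^-)=(1-\phi)\beta'(\xi_1,\dots,\xi_{m-1})$$
fills the original frame. Each simplex that occurs contains $s^+$ or $s^-$, so the defect is at most $j$. Induction gives the first claim. The second follows from the definition of $S(L)$.
\end{proof}

\subsection{Orthants}
We treat two settings at once. In the \emph{height setting}, $K=L$ and $f=h$. In the \emph{radial setting}, $K=S(L)$ and $f=|\cdot|$. Read each edge of $X$ in the direction of increasing $f$. This labels it by a vertex of $K$, and parallel edges get the same label.

Let $M$ be the monoid generated by the vertices of $K$, with adjacent vertices commuting. It acts on the right on the vertices of $X$, and each letter raises $f$ by one. In the height setting, $v\cdot s=vs$. In the radial setting, $v\cdot s^\pm=vs^{\pm1}$ if this is longer than $v$. Otherwise $v\cdot s^\pm=vs^{\mp1}$, and we say that the step \emph{folds}. This is an action, because multiplying by a neighbor of $s$ does not affect whether $s^{\pm1}$ increases length.

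An oriented simplex $\sigma=[s_1,\dots,s_p]$ of $K$ spans an oriented cube $Q(v,\sigma)$ at $v$, whose \emph{level} is $f(v)$. Putting $x_s=s-1$ and extending linearly in the first variable,
$$\partial Q(v,\sigma)=\sum_i(-1)^{i-1}Q(v\cdot x_{s_i},\sigma\setminus s_i).$$
Let $B_{<r}$ and $B_{=r}$ be the parts of a chain $B$ at the indicated levels. A face of a cube has the same level as the cube or one more. Therefore
\begin{equation}\label{eq:cut}
\partial(B_{<r})=(\partial B)_{<r}+E,\quad\text{where $E$ is at level $r$ and }\|E\|\le n\|B_{=r-1}\|.
\end{equation}

Let $R=\Z[[M]]$ be the ring of formal series, in which each $x_s$ is invertible. Define
$$\Orth_v(a\otimes\sigma)=Q\Big(v\cdot a\prod_{s\in\sigma}x_s^{-1},\ \sigma\Big).$$
This is a chain map from $R\otimes\tilde C_{*-1}(K)$ to locally finite chains in $X$. Up to sign, $\Orth_v(\sigma)$ is the orthant at $v$ in the directions $\sigma$.

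In the other direction, send a cube $Q(v,\sigma)$ with label $\sigma$ to $v\cdot\prod_{s\in\sigma}x_s\otimes\sigma$. The first factor is the alternating sum of its vertices. Write the resulting map as $\Phi(B)=\sum_vv\otimes\Phi_v(B)$. Each $\Phi_v$ is a chain map to $\tilde C_{*-1}(K)$ and sees only the cubes containing $v$. For finite $B$ we have $B=\sum_v\Orth_v(\Phi_vB)$.

Let $w$ be a nonempty word in the vertices of $K$. Write $w^\infty=a_1a_2\cdots$ and $u_p=a_1\cdots a_p$, and put
$$\ell_w=\sum_{p\ge1}u_p\otimes(a_{p+1}-a_p),\qquad \gamma_w=1\otimes a_1+\ell_w.$$
The element $\ell_w$ records the turns of the ray $w^\infty$. We have
\begin{equation}\label{eq:path}
(w-1)\gamma_w=\sum_{p=1}^{|w|}(u_p-u_{p-1})\otimes a_p,
\end{equation}
which $\Orth_v$ sends to the path from $v$ spelled by $w$. Elements supported on orthogonal sets commute, so joins and fillings of frames extend multilinearly to them.

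\begin{lemma}[Cost of pushing]\label{lem:cost}
Let $\beta$ fill a $k$-frame with defect at most $j$. Let $w_i$ be a word in $\Lambda_i$, and put
$$b=\Orth_v(\ell_{w_1}*\dots*\ell_{w_m}*c),\qquad B=\Orth_v(\beta(\ell_{w_1},\dots,\ell_{w_m})).$$
Then $\partial B=b$. At level $f(v)+q$, the chain $b$ has mass $O((q+1)^k)$ and $B$ has mass $O((q+1)^{k+1+j})$. The constants depend only on the frame and $\beta$.
\end{lemma}

\begin{proof}
Say that a series has \emph{order $d\ge1$} if its part of degree $q$ has norm $O((q+1)^{d-1})$. Orders add under multiplication. The series $x_s^{-1}$ has order $1$, and so does $\lambda(\ell_w)$ for a linear form $\lambda$. The key point is that $\ev_s(\ell_w)x_s^{-1}$ also has order $1$, because
$$\ev_s(\ell_w)=-\sum_{p:\,a_p=s}u_{p-1}x_s-\ev_s(a_1).$$
The cubes of $B$ in the directions $\sigma$ are given by a combination of series
$$\lambda_1(\ell_{w_1})\cdots\lambda_m(\ell_{w_m})\prod_{s\in\sigma}x_s^{-1},$$
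each with $m+k+2$ factors. By Lemma~\ref{lem:expand}, at least $m-j$ of the $\lambda_i$ are $\ev_s$ with $s\in\sigma\cap\Lambda_i$. For these we move $x_s^{-1}$ next to $\ev_s(\ell_{w_i})$ and merge the two factors. The result has order $k+2+j$. For $b$ there are $m+k+1$ factors and $m$ merges, giving order $k+1$.
\end{proof}

\section{Fillings made of boxes}\label{sec:boxes}

Identify a vertex of $X$ with the set of hyperplanes separating it from $e$. Write $W<W'$ if $W$ separates $W'$ from $e$. We recall the standard properties of this order. A downward closed subset of a vertex is a vertex. Two hyperplanes in a vertex cross exactly when they are incomparable, and then their generators are adjacent. If $W'$ covers $W$, their generators are not adjacent.

Let $\mathcal N$ be the simplicial complex whose simplices are the chains of vertices $v_0\subset\dots\subset v_p$. Degenerate simplices count as zero. Let $\Delta:C_*(X)\to C_*(\mathcal N)$ send a $p$-cube to the signed sum of its $p!$ maximal chains.

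\begin{lemma}[Rounding]\label{lem:round}
For a cubical $k$-cycle $z$ there are cycles $z_i$ and chains $y_i$ in $\mathcal N$, for $i\ge0$, with
$$z_0=\Delta z,\qquad \partial y_i=z_i-z_{i+1},\qquad \|z_i\|+\|y_i\|=O(2^{-ik}\|z\|).$$
Each simplex of $z_i$ or $y_i$ lies within $O(2^i)$ of a single vertex of $z$. In particular, $z_i$ and $y_i$ vanish unless $2^i=O(\|z\|^{1/k})$.
\end{lemma}

\begin{proof}
The \emph{depth} of $W$ is the number of hyperplanes $W'\le W$ with the same generator. For each generator choose a nested sequence of residue classes modulo $2^i$. Call $W$ \emph{$i$-marked} if its depth is in the $i$-th class for its generator. Let $m_i$ be the mass of the cubes of $z$ all of whose hyperplanes are $i$-marked. The $k$ generators of a cube are distinct, so a random choice of the next classes gives $m_{i+1}$ the mean $2^{-k}m_i$. We may therefore arrange that $m_i\le2^{-ik}\|z\|$ for all $i$.

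Let $\pi_i(v)$ be the downward closure of the $i$-marked hyperplanes in $v$. This map preserves inclusion, $\pi_0$ is the identity, and $\pi_{i+1}\pi_i=\pi_{i+1}$. The hyperplanes of $v$ with a given generator are nested, so $|v\setminus\pi_i(v)|=O(2^i)$. Put $z_i=\pi_i\Delta z$. An edge dual to an unmarked hyperplane collapses, so $\|z_i\|\le k!\,m_i$. Finally, let $y_i$ be the image of $z_i$ under the prism operator
$$(v_0,\dots,v_k)\mapsto\sum_p(-1)^p(\pi_{i+1}v_0,\dots,\pi_{i+1}v_p,v_p,\dots,v_k).\qedhere$$
\end{proof}

To return to $X$ we use a variant of the Alexander-Whitney map. Fix a total order $\prec$ on the hyperplanes that extends $<$. Let $(u;W_1,\dots,W_p)$ be the oriented cube whose vertices are obtained by adding some of the $W_i$ to $u$. For $S=(v_0\subset\dots\subset v_p)$ put $D_i=v_i\setminus v_{i-1}$ and
\begin{equation}\label{eq:Omega}
\Omega S=\sum_{\substack{W_i\in D_i\\ W_1\succ\dots\succ W_p}}(u;W_1,\dots,W_p),\qquad u=v_0\cup\bigcup_i\{W\in D_i:W\prec W_i\}.
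\end{equation}
These cubes exist. Indeed, suppose $W\in D_i$, $W\preceq W_i$, and $W'<W$. Then either $W'\in v_0$, or $W'\in D_{i'}$ with $i'\le i$ and $W'\prec W_{i'}$. In both cases $W'\in u$.

\begin{lemma}[Realization]\label{lem:Omega}
The map $\Omega$ is a chain map, and $\Omega\Delta$ is the identity.
\end{lemma}

\begin{proof}
Take the difference of the two faces parallel to $W_i$ and sum over $W_i$. The sum telescopes to a difference of two faces. The first contains the elements of $D_i$ before $W_{i-1}$ (all of $D_i$ if $i=1$). The second contains those before $W_{i+1}$ (none if $i=p$). Summing over decreasing choices of the other hyperplanes gives a difference $F_i^+-F_i^-$, and $\partial\Omega S=\sum(-1)^{i-1}(F_i^+-F_i^-)$.

Let $S_i$ be the face of $S$ omitting $v_i$. Then $\Omega S_0=F_1^+$ and $\Omega S_p=F_p^-$. For $0<i<p$ we have $\Omega S_i=F_i^-+F_{i+1}^+$, the two terms recording whether the hyperplane chosen from $D_i\cup D_{i+1}$ lies in $D_{i+1}$ or in $D_i$. Hence $\partial\Omega=\Omega\partial$. Exactly one maximal chain of a cube crosses its hyperplanes in decreasing order, so $\Omega\Delta$ is the identity.
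\end{proof}

Thus, for any choice of $\prec$, the chain $\sum_i\Omega y_i$ fills $z$. The chain $\Omega y_i$ has mass $O(2^i\|z\|)$ and lies within $O(2^i)$ of $z$.

A \emph{box} is a product of geodesic edge paths whose sets of generators are pairwise orthogonal. A \emph{piece} of a box is the sum of a set of its unit cubes that meets each axis-parallel row in an interval.

\begin{lemma}[Pieces]\label{lem:pieces}
The chain $\Omega S$ is a sum of $O(1)$ pieces of boxes lying between $v_0$ and $v_p$. If $L$ is a join and $\prec$ lists the hyperplanes one factor at a time, each side can be taken in a single factor.
\end{lemma}

\begin{proof}
Cut $v_p\setminus v_0$ into $O(1)$ intervals for $\prec$, so that the last hyperplane of each generator in each $D_i$ is an interval by itself. For a join, cut between the factors too. Split \eqref{eq:Omega} according to the intervals $J_1\succeq\dots\succeq J_p$ containing $W_1,\dots,W_p$.

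Consider a nonempty part. Let $i<i'$, let $s$ be a generator occurring in $D_i\cap J_i$, and let $W'\in D_{i'}\cap J_{i'}$. The last $s$-hyperplane $W$ of $D_i$ satisfies $W\succ W'$. This holds even if $J_i=J_{i'}$, since that interval is then not a singleton. Also $W'\not<W$, because $v_i$ is downward closed. So $W$ and $W'$ cross.

It follows that the words $w_i$ read along $D_i\cap J_i$ have orthogonal supports. The set $u=v_0\cup\bigcup_i\{W\in D_i:W\prec J_i\}$ is a vertex, and so is $u\cup\bigcup_i(D_i\cap J_i)$. The geodesic between them that follows $\prec$ is a shuffle of the $w_i$. So the $w_i$ span a box at $u$, and the inequalities $W_1\succ\dots\succ W_p$ cut out a piece of it.
\end{proof}

\section{Hard-to-fill cycles}

The lower bounds come from one construction. We show that a cheap filling of a product of lines can be sampled to give a filling of a frame with small defect.

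\begin{proposition}[Lower bound]\label{prop:lower}
In either setting, suppose $\tilde H_k(K)=0$ and $j=j_k(K)\ge1$. There are cubical $k$-cycles $\zeta_r$ at level $r$, of mass $O(r^k)$, with the following property. For each $0<\rho<1$ there is $\eta>0$ such that, for large $r$, every cubical filling $y$ of $\zeta_r$ in $\{f\ge\rho r\}$ has $\|y\|\ge\eta r^{k+1+j}$.
\end{proposition}

\begin{proof}
Choose a frame with no filling of defect at most $j-1$. In the radial setting, choose it as in Lemma~\ref{lem:discard}. By irreducibility there is a word $w_i$ using every letter of $\Lambda_i$ in which cyclically consecutive letters have distinct, nonadjacent generators. The ray $w_i^\infty$ from $e$ is then geodesic, and its hyperplanes are nested. Put
$$b=\Orth_e(\ell_{w_1}*\dots*\ell_{w_m}*c),\qquad \zeta_r=\partial(b_{<r}).$$
By Lemma~\ref{lem:cost} and \eqref{eq:cut}, $\zeta_r$ is at level $r$, $\|\zeta_r\|=O(r^k)$, and $\|b_{<r}\|=O(r^{k+1})$. No step in $b$ folds, so $\Phi(b)=\ell_{w_1}*\dots*\ell_{w_m}*c$.

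Let $|v|_s$ be the number of hyperplanes of $v$ with generator $s$. Put $\mu=\max|w_i|$ and $t=\lfloor\epsilon r\rfloor$. The conditions $|v|_s\le(\mu+2)t$, for all $s$, define a convex subcomplex $Y$. Choose $\epsilon$ so that $Y\subset\{f<\rho r\}$. Project the cycle $b_{<r}-y$ to $Y$ by the gate map, which does not increase mass, and fill it in $Y$ by a chain $B$ with
\begin{equation}\label{eq:Bupper}
\|B\|=O\big(t\,(r^{k+1}+\|y\|)\big).
\end{equation}
Call $v$ \emph{inner} if $|v|_s\le(\mu+1)t$ for all $s$. Cubes containing an inner vertex lie in $Y$, and no vertex outside $Y$ has an inner gate. Hence $\partial\Phi_v(B)=\Phi_v(b)$ for inner $v$.

Choose independently and uniformly $N_s\in\{\mu t+1,\dots,\mu t+t\}$ for each generator $s$, and $q_i\in\{1,\dots,t\}$ for each $i$. Let $\omega(v)=\prod_s\mathbf 1[\,|v|_s\le N_s]$. For $s\in\Lambda_i$, take the first hyperplane labeled $s$ in the $q_i$-th period of $w_i^\infty$, and let $\chi_s$ be the indicator function of its side containing $e$. Define
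$$\psi_i(\xi)=\sum_{s\in\Lambda_i}\ev_s(\xi)\chi_s,\qquad
\beta(\xi_1,\dots,\xi_m)=\sum_v\omega(v)\prod_i\psi_i(\xi_i)(v)\ \Phi_v(B).$$

We claim that $\beta$ always fills the frame. Along $w_i^\infty=a_1a_2\cdots$ we have
$$\sum_{p\ge1}\chi_s(u_p)(a_{p+1}-a_p)=s-a_1.$$
So for $\xi\in U(\Lambda_i)$ the corresponding sum with $\psi_i(\xi)$ equals $\xi$. Moreover $\omega=1$ at every vertex that contributes to these sums. Thus $\partial\beta=\xi_1*\dots*\xi_m*c$, as claimed.

Now fix a simplex $\sigma$ with $k+2$ vertices, a set $I$ of $j$ indices, and arguments such that $\xi_i$ is supported off $\sigma$ for $i\in I$. A cube $Q$ labeled $\sigma$ contributes to the coefficient of $\sigma$ through the alternating sum of $\omega\prod\psi_i(\xi_i)$ over its vertices. This sum vanishes unless the function depends on all $k+2$ coordinates of $Q$. Consider the factors, which are independent.
\begin{itemize}
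\item For $i\in I$, the factor $\psi_i(\xi_i)$ is constant on $Q$. As the coefficients of $\xi_i$ sum to zero, it is nonzero only if $Q$ lies between the first and last hyperplanes of the chosen period. This has probability at most $1/t$.
\item For $i\notin I$, at most one hyperplane of $w_i^\infty$ crosses $Q$. So $\psi_i(\xi_i)$ depends on at most one coordinate, and is nonconstant with probability at most $1/t$.
\item Each factor $\mathbf 1[\,|v|_s\le N_s]$ depends on at most one coordinate, and is nonconstant with probability at most $1/t$.
\end{itemize}
So $Q$ contributes with probability $O(t^{-(k+2+j)})$. By multilinearity, having defect at most $j-1$ amounts to the vanishing of $O(1)$ such coefficients. Therefore $\beta$ fails to have defect at most $j-1$ with probability $O(\|B\|t^{-(k+2+j)})$. But it always fails, so $\|B\|$ is at least a constant times $t^{k+2+j}$. Since $j\ge1$, comparison with \eqref{eq:Bupper} finishes the proof.
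\end{proof}

\section{Dehn functions in Bestvina-Brady groups}\label{sec:BB}

In this section we use the height setting and assume that $L$ is $k$-connected. We also assume $\dim L>k$, since otherwise $h^{-1}(0)$ has no nonzero cellular $k$-cycles.

All of our upper bounds follow one recipe. Let $z$ be a cubical $k$-cycle of mass $l$ in the slab, and let $b=\sum\Omega y_i$. Then $\|b\|=O(l^{(k+1)/k})$. At scale $t=2^i$, the chain $\Omega y_i$ has mass $O(lt)$ and consists of $O(l/t^k)$ pieces of size $O(t)$, at heights $O(t)$.

If $h(v)<-n$, then $\Phi_v(b)$ is a cycle. Choose chains $\beta_v$, almost all zero, with $\partial\beta_v=\Phi_v(b)$ for these $v$, and put $B=\sum_v\Orth_v(\beta_v)$. Call $\|B_{=-n-1}\|$ the \emph{cost}. By \eqref{eq:cut}, subtracting $\partial(B_{<-n})$ removes the part of $b$ below the slab and adds mass $O(\text{cost})$ inside the slab. The part above the slab is treated in the same way, after applying the automorphism $s\mapsto s^{-1}$. So it suffices to bound the cost. An orthant of dimension $d$ based at height $O(t)$ costs $O(t^{d-1})$.

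\begin{theorem}[The largest Dehn functions]\label{thm:BB}
Let $j=j_k(L)$. Then $\delta^k_{H_L}(l)\succeq l^{(k+1+j)/k}$. If $j\le k$, then $\delta^k_{H_L}(l)\preceq l^{(2k+1)/k}$. Consequently the lower bound is exact when $j\ge k$, and $\delta^k_{H_L}(l)\asymp l^{(2k+2)/k}$ if and only if $j=k+1$.
\end{theorem}

\begin{proof}
For $j\ge1$, translate the cycles of Proposition~\ref{prop:lower} into the slab. For $j=0$, use round spheres in the zero level of a standard $(k+2)$-flat, which is a $1$-Lipschitz retract of $X$. This proves the lower bound. The last sentence of the theorem follows from the two bounds and \cite[\S5]{ABDDY}.

Suppose $j\le k$, and consider one piece at scale $t$. Let $\Lambda_1,\dots,\Lambda_{k+1}$ be the sets of generators on the sides of its box. Its image under $\Phi$ has the form
$$\sum_{p\in E}u\,d^1_{p_1}\cdots d^{k+1}_{p_{k+1}}\otimes a^1_{p_1}*\dots*a^{k+1}_{p_{k+1}}.$$
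Here $a^i_p$ is the generator of the $p$-th edge of side $i$, and $d^i_p$ is the difference of its endpoints. If in such a sum the right tensor factor does not depend on $p_i$, then the sum over $p_i$ telescopes and only $O(t^k)$ terms remain.

Fix $s_i\in\Lambda_i$ and write $a^i_p=(a^i_p-s_i)+s_i$. The terms containing some $s_i$ telescope, to an \emph{error} of norm $O(t^k)$. What is left is the \emph{main term}, with right factors $(a^1_{p_1}-s_1)*\dots*(a^{k+1}_{p_{k+1}}-s_{k+1})$. It vanishes if some $\Lambda_i$ is a singleton.

Otherwise there is a multilinear filling $\beta$ of $\xi_1*\dots*\xi_{k+1}$ of defect at most $k$. If all $\Lambda_i$ are irreducible, this is the hypothesis. If, say, $\Lambda_1$ is a join, then it spans a connected graph. We fill $\xi_1$ linearly in that graph and join with the other $\xi_i$, getting defect at most $1$.

Apply $\beta$ to the main term. By Lemma~\ref{lem:expand}, the coefficient of each $\sigma$ is a combination of products containing a factor $\ev_s(a^i_{p_i})-\ev_s(s_i)$ with $s\in\sigma\cap\Lambda_i$. The constant $\ev_s(s_i)$ gives a telescoping sum, hence $O(t^k)$ orthants of dimension $k+2$. In the terms with $a^i_{p_i}=s$, the factor $d^i_{p_i}$ cancels $x_s^{-1}$. This leaves $O(t^{k+1})$ orthants of dimension $k+1$, each thickened by an edge. Either way the cost is $O(t^{2k+1})$.

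The main terms are cycles at every vertex, so the sum of all the errors is a cycle at each $v$ with $h(v)<-n$. Fill it using a fixed linear map $C_k(L)\to C_{k+1}(L)$ that fills cycles. This costs $O(t^k\cdot t^{k+1})$ per piece. The total cost is $O(\sum_t lt^{k+1})$, summed over dyadic $t=O(l^{1/k})$, which is $O(l^{(2k+1)/k})$.
\end{proof}

Our examples are built from the orthoplex complexes of \cite{ABDDY}. Let $\Sigma_q$ be the join of $q$ zero-spheres, with fundamental cycle $o$. Let $L_j$ be a flag PL $j$-ball with boundary $\Sigma_j=\{s_1,s_1'\}*\dots*\{s_j,s_j'\}$ and with a $j$-simplex disjoint from the boundary. To construct one, cone off $\Sigma_j$ and subdivide in turn the edges from the cone point to $s_1,\dots,s_j$. Thus $L_0$ is a point and $L_1$ is a path with three edges. Since $L_j$ has no nonzero $j$-cycles,
\begin{equation}\label{eq:nosphere}
\text{$L_j$ has no $j+1$ pairwise orthogonal sets of two or more vertices.}
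\end{equation}

\begin{theorem}[Exact exponents]\label{thm:examples}
\ \begin{enumerate}
\item If $0\le j\le k+1$ and $L=L_j*\Sigma_{k+1-j}$, then $\delta^k_{H_L}(l)\asymp l^{1+\frac{j+1}{k}}$.
\item If $1\le j\le k/2$ and $L=L_j*L_j*\Sigma_{k-2j}$, then $\delta^k_{H_L}(l)\asymp l^{1+\frac{j+1}{k+j}}$.
\end{enumerate}
\end{theorem}

Taking $j=1$ in (2) gives the exponent $(k+3)/(k+1)$, which is not a multiple of $1/k$. The simplest case is $\delta^2\asymp l^{5/3}$ for $L=L_1*L_1$.

\begin{proof}
In both cases $L$ is contractible of dimension $k+1$, so fillings of $k$-cycles in $L$ are unique. The same is true in each level set of $h$.

(1) The only filling of the frame $(\{s_1,s_1'\},\dots,\{s_j,s_j'\};o)$ takes the value $\pm[L_j]*o$ on the generators $s_i-s_i'$. This chain contains a simplex missing all $j$ sets. So $j_k(L)\ge j$, and Theorem~\ref{thm:BB} gives the lower bound.

For the upper bound, let $\theta$ be a chain contraction of $\tilde C_*(L_j)$. Then $\Theta=\theta*\mathrm{id}$ contracts $\tilde C_*(L)$, and we take $\beta_v=\Theta\Phi_v(b)$. For a unit cube, the factors $x_s$ with $s\notin L_j$ cancel against their inverses. So the cube contributes $O(1)$ products of a unit cube with an orthant of dimension at most $j+1$. Hence
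\begin{equation}\label{eq:linear}
\text{the part of $b$ at scale $t$ costs }O(lt^{j+1}),
\end{equation}
and summing over scales proves (1).

(2) Put $q=k-2j$. In $L_j$ let $w_i=s_is_i'$, and let $\vartheta$ be the filling of $\ell_{w_1}*\dots*\ell_{w_j}$ by multiples of $[L_j]$. Let $\vartheta'$ be its copy in the second factor, and consider $P=\Orth_e(\vartheta*\vartheta'*o)$. In the language of Lemma~\ref{lem:cost}, the series describing $\Orth_e\vartheta$ have order $2j+1$, and those describing its boundary have order $j$. So $\partial P$ has order $j+(2j+1)+q$, and mass $O(r^{k+j})$ at each level up to $r$.

Now count the cubes of $P$ whose labels use the interior simplex of both balls and a fixed facet of $\Sigma_q$. They are indexed by $2j+k+2$ independent integer parameters, and they are distinct, as one sees in the abelianization. So their number at level $r-1$ is at least a constant times $r^{k+1+2j}$. The slice of $P$ at height $r$ is the unique filling, in that level set, of its boundary, which is the slice of $\partial P$ up to sign. This gives the lower bound.

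The upper bound follows the idea of the Loomis-Whitney inequality. Write $X=X_1\times X_2\times X_3$, and let $\prec$ list hyperplanes one factor at a time. Using $\theta$ on the first or on the second ball gives two chains $B^1$ and $B^2$. By uniqueness of fillings they agree below the slab. Split $B^\nu=B^\nu_{\le T}+B^\nu_{>T}$ according to scale, where $T=l^{1/(k+j)}$. Coefficients are integers, so for a cube $Q$ at level $-n-1$,
\begin{equation}\label{eq:LW}
|B^1(Q)|\le|B^1_{\le T}(Q)|+|B^2_{\le T}(Q)|+|B^1_{>T}(Q)|\,|B^2_{>T}(Q)|.
\end{equation}
By \eqref{eq:linear}, the first two terms sum to $O(lT^{j+1})$.

A piece of a box $b_1\times b_2\times b_3$ contributes to $B^1$ only if the factors have dimensions $(j,j+1,q)$. Its contribution to $Q=Q_1\times Q_2\times Q_3$ vanishes unless $Q_2\subset b_2$ and $Q_3\subset b_3$. We claim that the contribution is $O(1)$. The vertices of $X_1$ whose orthant in the directions of $Q_1$ contains $Q_1$ form a convex set, which meets $b_1$ in a sub-box. A unit cube of $b_1$ contributes a bounded multiple of the alternating sum, over its vertices, of the indicator function of this set. That sum is nonzero for at most $2^j$ cubes, proving the claim. The symmetric statement holds for $B^2$.

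By \eqref{eq:nosphere}, a $(j+1)$-dimensional box in $X_1$ or $X_2$ has a side that is a power of one generator. At scale $t$ it therefore has $O(t^j)$ cubes at each level. Take one piece contributing to $B^1$ and one contributing to $B^2$, at scales $t'\le t$ in some order. They both contribute to at most $O(t'^{\,j+1+q}t^j)$ cubes $Q$ at level $-n-1$. So the last term of \eqref{eq:LW} sums to at most a constant times
$$\sum_{T<t'\le t}\frac{l^2}{(tt')^k}\,t'^{\,j+1+q}t^j=\sum_{T<t'\le t}l^2\,t'^{\,1-j}t^{j-k}=O(l^2T^{1-k}).$$
Both $lT^{j+1}$ and $l^2T^{1-k}$ equal $l^{1+(j+1)/(k+j)}$.
\end{proof}

\begin{corollary}[Quadratic but not CAT(0)]
For $L=L_1*\Sigma_2$, the group $H_L$ is of type $F$ and has quadratic Dehn function, but it is not a CAT(0) group.
\end{corollary}

\begin{proof}
The complex $L$ is contractible. It is a join of three nonempty complexes, so the Dehn function is quadratic by \cite[Corollary~4.3]{CF}. Theorem~\ref{thm:examples}(1) gives $\delta^2_{H_L}(l)\asymp l^2$, whereas CAT(0) groups have $\delta^2(l)\preceq l^{3/2}$ \cite{Wenger}.
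\end{proof}

\section{Higher divergence in RAAGs}\label{sec:div}

A cycle of mass $O(r^k)$ rounds to boundedly many simplices at scale $r$. This rules out the fractional exponents of the last section and leads to a complete answer. We now use the radial setting.

\begin{theorem}[Classification of higher divergence]\label{thm:div}
For every finite flag complex $L$ and every $1\le k\le\divdim(A_L)$,
$$\Div^k(A_L)\asymp r^{\,k+1+j_k(S(L))}.$$
For each $k$, every exponent in $\{k+1,\dots,2k+2\}$ occurs.
\end{theorem}

The lower bound is Proposition~\ref{prop:lower} when the defect is positive, and is in \cite[\S6]{ABDDY} when it is zero. The next two propositions supply the upper bound and the examples.

\begin{proposition}[Upper bound]
Let $j=j_k(S(L))$. For all $0<\rho<1$ and $\alpha>0$ we have $\ddiv^k_{\rho,\alpha}(r)=O(r^{k+1+j})$ as $r\to\infty$.
\end{proposition}

\begin{proof}
It suffices to fill a cubical cycle $z$ of mass $O(r^k)$ lying in $\{f\ge r-n\}$. Put $r'=\lceil\rho r\rceil$ and apply Lemma~\ref{lem:round}. Choose $i$ with $2^i$ comparable to $r$, but small enough that all vertices of $y_0,\dots,y_{i-1},z_i$ have $f\ge r'$. For any order $\prec$, the chain $\Omega(y_0+\dots+y_{i-1})$ is $r'$-avoidant, has mass $O(r^{k+1})$, and has boundary $z-\Omega z_i$. So it remains to fill $\Omega z_i$.

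The chain $y=\sum_{i'\ge i}y_{i'}$ has $\partial y=z_i$ and $\|y\|=O(1)$, and its simplices have diameter $O(r)$. Thus $b=\Omega y$ is a filling of $\Omega z_i$ of mass $O(r^{k+1})$. We will choose $\prec$ so that $b$ is a sum of boxes that match along their faces, and then push $b$ out of the ball.

Let $V$ be the set of vertices of $y$. Group the hyperplanes of $\bigcup V$ according to which members of $V$ contain them. Split each group according to the factors in the finest join decomposition of its set of labels. This gives $O(1)$ \emph{classes} $\kappa$, and the label set $\Lambda_\kappa$ of each class is irreducible or a singleton.

If $W<W'$, then every member of $V$ containing $W'$ contains $W$. If $W$ and $W'$ are in the same group, then so is a saturated chain between them. Consecutive labels in that chain are nonadjacent, so $W$ and $W'$ are in the same class. We may therefore choose $\prec$ so that each class is an interval. To do so, list first the classes contained in the most members of $V$, and put the hyperplanes outside $\bigcup V$ last.

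Let $w_\kappa$ be the word of labels along $\kappa$. Write $\gamma_\kappa=1\otimes s_\kappa+\ell_\kappa$ for $\gamma_{w_\kappa}$, where $s_\kappa$ is the first letter. Let $\hat K$ be the flag complex whose vertices are the classes, two being adjacent when their label sets are orthogonal.

For a simplex $S$ with vertices in $V$, each $D_a$ is a union of classes. So \eqref{eq:Omega} becomes a sum of whole boxes $(u;\kappa_1,\dots,\kappa_p)$ with sides $w_{\kappa_a}$, given by the same formula with classes in place of hyperplanes. Define
$$\Psi S=\sum_{(u;\kappa_1,\dots,\kappa_p)}u\cdot\prod_a(w_{\kappa_a}-1)\otimes[\kappa_1,\dots,\kappa_p]\ \in\ \Z[A]\otimes\tilde C_{p-1}(\hat K).$$
The telescoping in Lemma~\ref{lem:Omega}, applied to classes, shows that $\Psi$ is a chain map. Write $\Psi y=\sum_vv\otimes c_v$. Then $\sum\|c_v\|=O(1)$. Moreover $c_v$ is a cycle when $f(v)<r'$, since $\Psi z_i$ involves no such vertex. By \eqref{eq:path},
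$$b=\sum_v\Orth_v(\gamma(c_v)),\qquad\text{where }\gamma[\kappa_1,\dots,\kappa_p]=\gamma_{\kappa_1}*\dots*\gamma_{\kappa_p}.$$
Only the terms with $f(v)<r'$ contribute to $b_{<r'}$.

Fix such a $v$. For an oriented simplex $\tau=[\kappa_1,\dots,\kappa_m]$ of $\hat K$, possibly empty, write the part of $c_v$ containing $\tau$ as $\tau*c'$. Since $c_v$ is a cycle, $c'$ is a cycle in the link of $\tau$. Its image $c_{v,\tau}$ under $\kappa\mapsto s_\kappa$ is a $(k-m)$-cycle in $(\bigcup_a\Lambda_{\kappa_a})^\perp$. Expanding each $\gamma_\kappa$ gives
$$\gamma(c_v)=\sum_\tau\ell_{\kappa_1}*\dots*\ell_{\kappa_m}*c_{v,\tau}.$$
If $\Lambda_\kappa$ is a singleton then $\ell_\kappa=0$. So each nonzero term comes from a $k$-frame, and these frames belong to a finite list because $\|c_{v,\tau}\|=O(1)$.

Fill each frame with defect at most $j$, and add up the chains given by Lemma~\ref{lem:cost}. The sum $B$ satisfies $(\partial B)_{<r'}=b_{<r'}$ and $\|B_{=r'-1}\|=O(r^{k+1+j})$. By \eqref{eq:cut}, the chain $b-\partial(B_{<r'})$ is an $r'$-avoidant filling of $\Omega z_i$ of mass $O(r^{k+1+j})$.
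\end{proof}

\begin{proposition}[Every degree occurs]
For $0\le j\le k+1$, the group $A_{L_j}\times\Z^{k+1-j}$ has $\Div^k\asymp r^{k+1+j}$.
\end{proposition}

\begin{proof}
Its flag complex $L$ is the join of $L_j$ with a simplex on $k+1-j$ vertices, so it is a PL $(k+1)$-ball. Changing basis from $s^+,s^-$ to $s^+,s^--s^+$ gives
$$\tilde H_p(S(L))\cong\bigoplus_{\tau}\tilde H_{p-|\tau|}(\tau^\perp),$$
where $\tau$ runs over the simplices of $L$, including the empty one, and $|\tau|$ counts vertices. Each $\tau^\perp$ is a ball or a sphere of dimension $k+1-|\tau|$. So $S(L)$ is $k$-acyclic.

Irreducible subsets of $L$ lie in $L_j$. By Lemma~\ref{lem:discard} and \eqref{eq:nosphere}, only frames with $m\le j$ matter, so the defect is at most $j$. Conversely, $S(L)=S(L_j)*\Sigma_{k+1-j}$. Lift the frame in the proof of Theorem~\ref{thm:examples}(1) using positive signs on $L_j$. Any filling of the lift projects to the unique filling in $L_j*\Sigma_{k+1-j}$, so it has a simplex missing all $j$ sets.
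\end{proof}

\section{A refined result for the Euclidean rate}\label{sec:refined}

Defect zero can be recognized from homology alone. Recall that $\tilde H_{-1}(\emptyset)=\Z$.

\begin{theorem}[Euclidean divergence]
Let $1\le k\le\divdim(A_L)$. Then $\Div^k(A_L)\asymp r^{k+1}$ if and only if
$$\tilde H_{k-m}\big(S((\Lambda_1\cup\dots\cup\Lambda_m)^\perp)\big)=0$$
for all $1\le m\le k+1$ and all pairwise orthogonal irreducible sets $\Lambda_1,\dots,\Lambda_m$ of vertices of $L$. Otherwise $\Div^k(A_L)\succeq r^{k+2}$.
\end{theorem}

For $k=0$ this condition would say that every irreducible set has a common neighbor, that is, that $L$ is a join. So the theorem extends the criterion of \cite{BC,ABDDY} to all dimensions.

\begin{proof}
By Theorem~\ref{thm:div} and Lemma~\ref{lem:discard}, it suffices to show that a frame in a flag complex has a filling of defect zero exactly when $c$ bounds in $(\bigcup\Lambda_i)^\perp$. If $c=\partial c'$ there, take $\beta=(-1)^m\xi_1*\dots*\xi_m*c'$.

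For the converse we induct on $m$, the case $m=0$ being trivial. Fix $\xi_2,\dots,\xi_m$ and put $c''=\xi_2*\dots*\xi_m*c$. By Lemma~\ref{lem:expand},
$$\beta=\sum_{s\in\Lambda_1}\ev_s(\xi_1)\,s*g_s,$$
where $g_s$ is a chain in $\{s\}^\perp$. The equation $\partial\beta=\xi_1*c''$ says that $g=g_s-s*(\partial g_s+c'')$ does not depend on $s$. So $g$ lies in the star of every vertex of $\Lambda_1$. By irreducibility these stars intersect in $\Lambda_1^\perp$.

Hence $g=g_s$, $\partial g=-c''$, and $\beta=\xi_1*g$. As a function of $\xi_2,\dots,\xi_m$, the chain $-g$ is therefore a filling of $(\Lambda_2,\dots,\Lambda_m;c)$ in $\Lambda_1^\perp$ with defect zero. The inductive hypothesis completes the proof.
\end{proof}

\end{document}
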